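\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ho}{\hat\omega}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{reduction}[theorem]{Reduction}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotics of K\"ahler-Einstein metrics on Calabi-Yau cusps}
\author{Claude}
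\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a compact Calabi-Yau divisor with negative normal bundle $L$ in an $n$-dimensional complex manifold. The Calabi ansatz gives a K\"ahler-Einstein cusp $\omega_h=-(n+1)\ddbar\log(-\log h)$ on $L$, whose curvature is unbounded unless $D$ is flat. We prove that, after scaling $h$, every complete K\"ahler metric with ${\rm Ric}(\omega)=-\omega$ on a punctured neighborhood of $D$ converges to $\omega_h$ to all orders, at a rate which is doubly exponential in the distance. We find the exact rate and the leading term, and we show that all leading terms occur. The same bound for the potential holds on cones over arbitrary klt Calabi-Yau pairs. Fu, Hein and Jiang had proved this bound for cones over tori.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and main result}

Cones over Calabi-Yau varieties are the simplest singularities that are log canonical but not log terminal. Each of them carries an explicit K\"ahler-Einstein metric with a cusp at the vertex. The question studied here is whether every other K\"ahler-Einstein cusp at such a singularity is asymptotic to the explicit one, and how fast.

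We first recall the model \cite{dBS,FF}. Let $(D,B)$ be a projective klt pair of dimension $n-1\geq1$ with $K_D+B\sim_\Q0$, and put $D^\circ=D_{\rm reg}\setminus{\rm supp}\,B$. The main case is a Calabi-Yau manifold $D=D^\circ$. Let $\pi:L\to D$ be a line bundle with ample dual. By \cite{Yau,EGZ}, $L$ has a Hermitian metric $h$ with bounded local weights, unique up to scaling, such that the curvature of $h^{-1}$ is the Ricci-flat K\"ahler metric $\omega_D$ of $(D,B)$. It is smooth over $D^\circ$. Regard $h$ as a function on $L$ and put
\[
\sigma=-\log h,\qquad x=1/\sigma,\qquad \omega_h=-(n+1)\ddbar\log\sigma .
\]
Then ${\rm Ric}(\omega_h)=-\omega_h$ on $X=\{s_0\leq\sigma<\infty\}\cap\pi^{-1}(D^\circ)$. Here $s_0>1$ is a constant, which we increase whenever necessary.

Suppose that $D$ is smooth and $B=0$. For a complete K\"ahler metric on $X$ with ${\rm Ric}(\omega)=-\omega$, Datar-Fu-Song \cite{DFS} proved that
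\[
u=\log(\omega^n/\omega_h^n)
\]
tends to zero. If $D$ is flat, then $\omega_h$ has bounded curvature, and they also obtained decay of the derivatives of $u$. For a torus $D$, Fu-Hein-Jiang \cite{FHJ} then showed that $u+(n+1)\log(1+cx)=O(H_{\lambda_1})$ for some $c\in\R$, with corresponding bounds for all derivatives. Here
\[
H_\lambda=x^{-\frac n2+\frac14}e^{-\frac{2\sqrt\lambda}{\sqrt x}},
\]
and $\lambda_1$ is the first positive eigenvalue of $-\Box$, where $\Box={\rm tr}_{\omega_D}\ddbar$. They left the non-flat case open and identified the missing $C^2$ estimate as the obstacle \cite[Section 2]{FHJ}.

The later results known to us in the non-flat case concern the volume form \cite{Kik,Tang} and the completeness \cite{FS} of global K\"ahler-Einstein metrics. Non-flat Calabi models also occur in the gluing constructions of \cite{BiG,LLV}, but there the metric is close to the model by construction.

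In this paper, we remove the flatness assumption. We work in two settings.
\begin{itemize}
\item[(I)] \emph{Smooth divisors.} $D$ is smooth, $B=0$, and $D$ is a divisor with normal bundle $L$ in an arbitrary complex manifold $Y$. We identify neighborhoods of $D$ in $Y$ and in $L$ by any diffeomorphism inducing the identity on $D$ and on its normal bundle. We give $X$ the complex structure $J$ of $Y$.
\item[(II)] \emph{Singular cones.} $(D,B)$ is arbitrary, and $J$ is the complex structure $J_L$ of $L$.
\end{itemize}
A K\"ahler metric $\omega$ on $(X,J)$ with ${\rm Ric}(\omega)=-\omega$ is called \emph{admissible} if
\begin{equation}\label{eq:adm}
u\text{ is bounded on every set }\{\sigma\leq s\}\quad\text{and}\quad\liminf_{\sigma\to\infty}u/\sigma\geq0 .
\end{equation}
This takes the place of completeness when $D^\circ\neq D$. The number $0$ cannot be lowered: the conical metrics of \cite[Example 2.7]{FHJ} satisfy $u/\sigma\to-a$ with $a>0$ arbitrarily small. We write $\mathcal E_\lambda$ for the eigenspaces of $-\Box$; see Lemma \ref{lem:spec} for the singular case.

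\begin{mtheorem}
In either setting, let $\omega$ be an admissible K\"ahler-Einstein metric. Then there exist $c\in\R$ and $\phi\in\mathcal E_{\lambda_1}$ such that the following hold as $x\to0^+$.
\begin{itemize}
\item[(a)] Uniformly on $X$,
\[
|u+(n+1)\log(1+cx)|=O\Big(x^{-\frac n2+\frac14}e^{-\frac{2\sqrt{\lambda_1}}{\sqrt x}}\Big).
\]
\item[(b)] For all $k\in\N_0$, uniformly over every compact subset of $D^\circ$,
\[
\big|\nabla^k_{\omega_h}\big(u+(n+1)\log(1+cx)-H_{\lambda_1}\phi\big)\big|_{\omega_h}=o\big(x^{-\frac k2}H_{\lambda_1}\big).
\]
\end{itemize}
In setting {\rm(I)}, a K\"ahler metric with ${\rm Ric}(\omega)=-\omega$ is admissible if and only if it is complete, and every pair $(c,\phi)\in\R\times\mathcal E_{\lambda_1}$ is realized by such a metric near $D$.
\end{mtheorem}

Thus the estimates of \cite{FHJ} hold for every complete K\"ahler-Einstein metric in setting (I), and they are sharp for every $D$, $Y$ and $k$. In this setting we can also go beyond the first eigenvalue.

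\begin{theorem}\label{thm:higher}
In setting {\rm(I)}, let $\omega,\omega'$ be admissible with the same constant $c$. Then either $\log(\omega'^n/\omega^n)=O(e^{-\beta/\sqrt x})$ for all $\beta$, or
\begin{equation}\label{eq:higher}
\log(\omega'^n/\omega^n)=(\phi+o(1))H_\lambda
\end{equation}
for some eigenvalue $\lambda>0$ and some $0\neq\phi\in\mathcal E_\lambda$. Conversely, given $\omega$, $\lambda$ and $\phi$, there is an admissible $\omega'$ near $D$ satisfying \eqref{eq:higher}.
\end{theorem}

\begin{corollary}
Let $V$ be a projective log canonical variety with $K_V$ ample. Suppose that a germ $(V,o)$ is the contraction of a divisor $D\subset Y$ as in {\rm(I)}, or of the zero section of $L$ as in {\rm(II)} with $B=0$. Then the K\"ahler-Einstein metric of $V$ constructed in \cite{BG} satisfies {\rm(a)} and {\rm(b)} at $o$.
\end{corollary}

\begin{proof}
The point $o$ is isolated in the non-klt locus, and $D$ has discrepancy $-1$. So the measure defined by a local pluricanonical generator is comparable to $\sigma^{n+1}\omega_h^n$. Hence $u=\varphi_{\rm KE}+(n+1)\log\sigma+O(1)$, where $\varphi_{\rm KE}$ is the global potential. This potential is bounded above. By \cite[Thm A]{Tang}, refining \cite{DGG}, it is bounded below by $-C\log(-\log\sum|s_i|^2)-C$, where the sections $s_i$ cut out the non-klt locus. Thus $|u|\leq C\log\sigma$, which implies \eqref{eq:adm}.
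\end{proof}

\subsection*{Overview of the proof}

In \cite{DFS,FHJ}, derivative estimates come first and decay is deduced from them. We reverse this order. The model has bounded local geometry at scale $\sqrt x$, so Savin's small perturbation theorem \cite{Savin} applies as soon as the potential is within $o(x)$ of a model potential. Barriers only give $O(x)$, and the main task is to close this gap without any bound on $\ddbar u$.

We do this with two estimates for the nonlinear equation, both of which scale linearly with the size of the solution. The first is an energy bound on a long annulus, with a constant independent of its length. It produces a short annulus on which the solution is close to a model in $L^2$. The second converts $L^2$ closeness into uniform closeness, even at the singularities of $D$. Together they give exponential convergence to a single model.

For the sharp rate, we observe that the nonlinear part of the equation has a sign and is, up to a harmless term, a divergence. It is therefore quadratically small in $L^1$, again without a $C^2$ bound. The same two estimates then reduce the problem to finitely many ODEs.

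Several tools are borrowed. Savin's theorem has been applied to K\"ahler-Einstein metrics in \cite{Li,CS}. The Aleksandrov-Bakelman-Pucci (ABP) method for the complex Monge-Amp\`ere equation goes back to Cheng-Yau and B\l ocki \cite{Bl}. The logarithmic barrier is Tsuji's \cite{Ts}, and our auxiliary Monge-Amp\`ere equation is in the spirit of \cite{GPT}. The family of shifted models and the Bessel functions come from \cite{FHJ}, but we do not use the main theorem of that paper.

\subsection*{Organization of the paper}

Section \ref{sec:prelim} describes the model and collects the results that we quote. Section \ref{sec:cone} finds the constant $c$ and proves convergence at some exponential rate. Section \ref{sec:rem} determines the exact rate and constructs solutions with a given leading term.

\section{Preliminaries}\label{sec:prelim}

We write $\Delta_\omega={\rm tr}_\omega\ddbar$. The model objects $\omega_h,\Theta,\gamma,\mu,L_h$ are always defined using $J_L$. Unless stated otherwise, $\partial$ and $\dbar$ refer to $J$.

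\subsection{The model metric}

Put $r=2\sqrt\sigma$. With respect to $J_L$, we have $\ddbar\sigma=-\omega_D$, and we set $\Theta=i\partial\sigma\wedge\dbar\sigma$. Define
\[
\gamma=\frac{\sigma}{n+1}\omega_h=\omega_D+\sigma^{-1}\Theta,\qquad
\mu=\sigma^{n+1}\omega_h^n=n(n+1)^n\omega_D^{n-1}\wedge\Theta .
\]
The volume form $\mu$ is Ricci-flat for $J_L$. The Riemannian metric of $\gamma$ is
\begin{equation}\label{eq:warped}
g_D+\tfrac12dr^2+8r^{-2}\alpha^2,
\end{equation}
where $\alpha$ is the connection form of the unit circle bundle. Let $dm$ be the $S^1$-invariant probability measure on this bundle which projects to a multiple of $\omega_D^{n-1}$. We use $dm$ on all level sets of $r$, and its projection on $D$. All $L^p$ norms on $X$ refer to $d\nu=dr\,dm$.

For a positive function $\rho=\rho(\sigma)$ and $\Phi_\rho=-(n+1)\log\rho$, we compute with respect to $J_L$ that
\begin{equation}\label{eq:radial}
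\begin{split}
\ddbar\Phi_\rho&=(n+1)\Big(\frac{\rho'}{\rho}\omega_D+\frac{\rho'^2-\rho\rho''}{\rho^2}\Theta\Big),\\
(\ddbar\Phi_\rho)^n&=\rho'^{\,n-1}(\rho'^2-\rho\rho'')e^{\Phi_\rho}\mu .
\end{split}
\end{equation}

\begin{lemma}\label{lem:J}
In setting {\rm(I)}, $J-J_L=O(e^{-\sigma/2})$ to all orders with respect to $\omega_D+\Theta$.
\end{lemma}

\begin{proof}
Holomorphic coordinates $(z',z_n)$ on $Y$ with $D=\{z_n=0\}$ induce holomorphic coordinates $(\zeta',\zeta)$ on $L$. By Taylor's theorem, our diffeomorphism has the form
\[
z'=\zeta'+a_1\zeta+a_2\bar\zeta,\qquad z_n=\zeta+a_3\zeta^2+a_4\zeta\bar\zeta+a_5\bar\zeta^2
\]
with smooth $a_i$. Hence $(z',\log z_n)-(\zeta',\log\zeta)$ is $O(|\zeta|)$, and so are all of its derivatives in the coordinates $(\zeta',\log\zeta)$. In these coordinates, $\omega_D+\Theta$ and its inverse are bounded to all orders.
\end{proof}

Let $\vartheta=-{\rm Ric}_J(\mu)$. It is $O(e^{-\sigma/2})$ in setting (I) and zero in setting (II). For $c$ in a bounded subset of $\R$, define $\omega_c$ and $f_c$ by
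\[
\omega_c=\vartheta+\ddbar\Phi_{\sigma+c},\qquad \omega_c^n=e^{\Phi_{\sigma+c}-f_c}\mu .
\]
By \eqref{eq:radial} and Lemma \ref{lem:J}, both $f_c$ and $\omega_c-\omega_{e^{-c}h}$ are $O(e^{-\sigma/3})$ to all orders with respect to $\omega_h$. They vanish in setting (II).

If ${\rm Ric}(\omega)=-\omega$ and $\Phi=u-(n+1)\log\sigma$, then
\begin{equation}\label{eq:Phi}
\omega=\vartheta+\ddbar\Phi,\qquad\omega^n=e^\Phi\mu .
\end{equation}
We study this equation on the annuli $A_\ell(t)=\{|r-t|\leq\ell\}\subset X$. Given $(c,t)$, put
\begin{equation}\label{eq:rescale}
\Lambda=\frac{t^2}{4(n+1)},\qquad\ho=\Lambda\omega_c,\qquad v=\Lambda\big(u+(n+1)\log(1+cx)\big).
\end{equation}
Then $\ho_v:=\ho+\ddbar v=\Lambda\omega$ is positive and
\begin{equation}\label{eq:MA}
\ho_v^n=e^{v/\Lambda+f_c}\ho^n .
\end{equation}
Write $E(t)=e^{-t^2/32}$. With respect to $J_L$ we have $\ddbar r=-r^{-1}(2\omega_D+\sigma^{-1}\Theta)$. So if $\ell$ is fixed, $c$ is bounded and $t\to\infty$, then uniformly on $A_\ell(t)$,
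\begin{equation}\label{eq:cyl}
|\ho-\gamma|_\gamma+|\ddbar r|_\gamma=o(1),\qquad t\,\ho^n=(c_0+o(1))\,d\nu,\qquad|f_c|\leq E(t)^2,
\end{equation}
where $c_0>0$ is a constant.

\begin{lemma}\label{lem:chart}
Let $D'\subset D^\circ$ be compact. There is a $\varrho>0$ such that, for every $q\in\pi^{-1}(D')$ with $r(q)$ large, there is a local biholomorphism $P:\{|z|\leq\varrho\}\subset\C^n\to A_1(r(q))$ with $P(0)=q$ and with the following properties. The pullbacks of $\gamma$, $\gamma^{-1}$, $r-r(q)$ and $\pi$ are uniformly bounded to all orders, and
\begin{equation}\label{eq:chart}
\int_{|z|\leq\varrho}g\circ P\leq C\int_{A_1(r(q))}g\,d\nu\quad\text{for all }g\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Take coordinates $\zeta'$ centered at $\pi(q)$, and write $\sigma=\varphi(\zeta')-\log|\zeta|^2$ with $\varphi$ uniformly bounded to all orders. With $s=\sigma(q)$, put $P(z)=(z_1,\ldots,z_{n-1},\zeta(q)e^{-\sqrt s z_n})$. Then $P^*\sigma=s+\varphi-\varphi(0)+2\sqrt s\,{\rm Re}\,z_n$. So $P^*\gamma-(\omega_D+i\,dz_n\wedge d\bar z_n)$ and $P^*r-r(q)-2{\rm Re}\,z_n$ tend to zero smoothly as $s\to\infty$. The map $P$ is at most $C\sqrt s$-to-one, and $P^*d\nu$ is comparable to $\sqrt s$ times Lebesgue measure. This gives \eqref{eq:chart}. In setting (I), use the same formula in the coordinates of $Y$. By the proof of Lemma \ref{lem:J}, this introduces only exponentially small errors.
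\end{proof}

We call these maps \emph{charts}. At the center of a chart,
\begin{equation}\label{eq:convert}
|\nabla^k_{\omega_h}g|_{\omega_h}\leq C_kx^{-k/2}\|g\circ P\|_{C^k}.
\end{equation}

\subsection{The model operator}

Let $L_h=\Delta_{\omega_h}-1$. By \eqref{eq:warped},
\[
\frac{n+1}{\sigma}L_h=\partial_r^2-\frac{2n-1}{r}\partial_r-\frac{4(n+1)}{r^2}+\Box_r,
\]
where $\Box_r$ is half the Riemannian Laplacian of $g_D+8r^{-2}\alpha^2$. It is symmetric with respect to $dm$ and equals $\Box$ on functions pulled back from $D$. Put $p=\frac n2-\frac14$ and $\kappa=(n+2)^2-\frac14$. Then $H_\lambda=\sigma^pe^{-\sqrt\lambda r}$ and
\begin{equation}\label{eq:P}
\cP y:=(n+1)\sigma^{-1-p}L_h(\sigma^py)=y_{rr}-\kappa r^{-2}y+\Box_ry .
\end{equation}

The singularities of $D$ will enter our estimates through the following two functions.

\begin{lemma}\label{lem:aux}
There are a proper analytic subset $Z\supset D\setminus D^\circ$ of $D$ and smooth functions $\tau\leq0$ and $-1\leq\psi\leq0$ on $D\setminus Z$ such that
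\[
-\omega_D\leq\ddbar\tau\leq0,\qquad\ddbar\psi\geq-\omega_D,
\]
and such that $\tau\to-\infty$ and $\Box\psi\to+\infty$ along $Z$.
\end{lemma}

\begin{proof}
In setting (I) we take $Z=\emptyset$ and $\tau=\psi=0$. In setting (II), choose a nonzero section $\mathfrak s$ of some $L^{-k}$ vanishing on $D\setminus D^\circ$, and scale it so that $|\mathfrak s|_{h^{-k}}\leq1$. Put $Z=\{\mathfrak s=0\}$ and $\tau=\frac1k\log|\mathfrak s|^2_{h^{-k}}$.

Let $|\cdot|_0$ be a smooth metric on $L^{-k}$, and choose $a>0$ such that $(D,B+a\,{\rm div}\,\mathfrak s)$ is klt. On a log resolution, the density of $|\mathfrak s|_0^{-2a}\omega_D^{n-1}$ is a smooth positive function times a product of powers of norms of sections, and it lies in $L^{1+\epsilon}$ for some $\epsilon>0$. For such measures, \cite[Sections 3, 4 and 7]{EGZ} provides a constant $C>0$ and a bounded $\omega_D$-psh solution of
\[
(\omega_D+\ddbar\psi_0)^{n-1}=C|\mathfrak s|_0^{-2a}\omega_D^{n-1}
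\]
which is smooth on $D\setminus Z$. The arithmetic-geometric mean inequality gives $\Box\psi_0\to\infty$ along $Z$. Let $\psi$ be a small positive multiple of $\psi_0-\sup\psi_0$.
\end{proof}

Let $\chi_k=\chi(\tau/k)$, where $\chi:\R\to[0,1]$ is smooth, vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,0]$. Since $\int_{\{\tau>-2k\}}|\partial\tau|^2=-\int(\tau+2k)_+\Box\tau\leq2kn$, we have
\begin{equation}\label{eq:cutoff}
\chi_k\in C^\infty_c(D\setminus Z),\qquad\chi_k\to1,\qquad\int_D\big(|\partial\chi_k|^2+|\Box\chi_k|\big)\to0 .
\end{equation}
Let $W$ be the completion of $C_c^\infty(D\setminus Z)$ in the $W^{1,2}$ norm. By \eqref{eq:cutoff}, $W$ contains every bounded smooth function of finite energy on $D\setminus Z$. So $W$ is also the completion of $C_c^\infty(D^\circ)$. We regard $\Box$ as the self-adjoint operator with form domain $W$. The next lemma is known in much greater generality \cite{GPSS}, but Lemma \ref{lem:aux} gives a short proof.

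\begin{lemma}\label{lem:spec}
The operator $-\Box$ has discrete spectrum $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$. Its orthonormal eigenfunctions $\phi_j$ are bounded, and smooth on $D^\circ$.
\end{lemma}

\begin{proof}
Integration by parts and Cauchy-Schwarz give
\begin{equation}\label{eq:hardy}
\int_D\frac{\Box\psi}{1-\psi}\,g^2\leq\int_D|\partial g|^2
\end{equation}
for $g\in C_c^\infty(D\setminus Z)$, hence for $g\in W$. The weight is bounded below and tends to infinity along $Z$. So Rellich's theorem shows that $W\to L^2$ is compact. The kernel of $\Box$ consists of the constants because $D\setminus Z$ is connected. Smoothness on $D^\circ$ is elliptic regularity.

Testing $\Box(1+\psi)^2\geq2|\partial\psi|^2-2n$ against $\chi_k$ shows that $\psi\in W$. Choose $C>0$ such that $|\phi_j|<C$ on the compact set $\{\Box\psi\leq2\lambda_j+2\}$. Then $g=(\pm\phi_j-C(1-\psi))_+\in W$ vanishes on this set and satisfies $\Box g\geq-\lambda_jg$ weakly. Together with \eqref{eq:hardy}, this yields $(\lambda_j+1)\int g^2\leq\int|\partial g|^2\leq\lambda_j\int g^2$. Thus $g=0$.
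\end{proof}

For a bounded smooth function $g$ on a level set of $r$, write $g_j=\int g\phi_j\,dm$. Then
\begin{equation}\label{eq:poincare}
\int\Big|g-\sum_{j<N}g_j\phi_j\Big|^2dm\leq C(\lambda_N^{-1}+r^{-2})\int|dg|_\gamma^2\,dm\quad\text{for all }N\geq1,
\end{equation}
with an absolute constant $C$. To see this, let $\mathring g$ be the $S^1$-average of $g$. Apply Wirtinger's inequality to $g-\mathring g$ on the circles, which have length $O(1/r)$, and apply the spectral theorem to $\mathring g$. If the right-hand side is finite, then $\mathring g\in W$ because $d\mathring g$ is the average of the horizontal part of $dg$.

\subsection{Results of Bedford-Taylor and Savin}\label{ss:quoted}

On a complex manifold, let $\mathcal A$ denote the space of functions that are locally differences of bounded psh functions. Any smooth function of finitely many elements of $\mathcal A$ lies in $\mathcal A$. Let $f,g\in\mathcal A$ with $f$ compactly supported, and let $T$ be a wedge product of $n-1$ currents in $\ddbar\mathcal A$. By \cite{BT} (see also \cite[Chapter 3]{GZ}),
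\begin{equation}\label{eq:ibp}
\int f\,\ddbar g\wedge T=\int g\,\ddbar f\wedge T,
\end{equation}
and the measures involved are locally finite and do not charge proper analytic subsets.

In setting (II), pull $L$ back to a resolution of $D$. If $\omega$ is admissible, then $-\sigma$ and $\Phi$ extend as locally bounded psh functions to the punctured neighborhood of the zero section. So \eqref{eq:ibp} holds, with all integrals taken over $X$, for functions and currents built from $r$ and $v$. In setting (I) we only need Stokes' theorem.

Savin's theorem \cite[Thm 1.1]{Savin} concerns degenerate elliptic equations $F(D^2v,v,z)=0$ on a ball. Assume that $F(0,0,z)=0$, and that $F$ is uniformly elliptic and bounded in $C^2$ where $|D^2v|+|v|$ is small. Then a solution is as small as we like in $C^{2,1/2}$ on the half ball, provided that its sup norm is below a threshold depending only on these data and on the desired bound.

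\begin{lemma}\label{lem:savin}
Let $D'\subset D^\circ$ be compact and fix $c$. There is an $\epsilon_0>0$ such that the following holds for large $t$. If $E(t)\leq M\leq\epsilon_0$ and $|v|\leq M$ on $A_2(t)$, then $\|v\circ P\|_{C^k(|z|\leq\varrho/4)}\leq C_kM$ for all $k$ and all charts centered in $A_1(t)\cap\pi^{-1}(D')$.
\end{lemma}

\begin{proof}
The Dirichlet problem for $\Delta_{\ho}-\Lambda^{-1}$ is uniformly invertible in the charts. By the implicit function theorem, \eqref{eq:MA} has a solution $v_0$ in each chart with $\|v_0\|_{C^5}\leq CE(t)$. Apply Savin's theorem to $v-v_0$, extending $\det^{1/n}$ by zero outside the positive cone. This makes $v$ small in $C^{2,1/2}$. Now apply Schauder estimates repeatedly to $\int_0^1\Delta_{\ho+s\ddbar v}\,v\,ds=v/\Lambda+f_c$.
\end{proof}

\section{Convergence to a shifted model}\label{sec:cone}

The first step towards the Main Theorem is the following statement.

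\begin{theorem}\label{thm:cone}
If $\omega$ is admissible, then there exist $c\in\R$ and $\delta>0$ such that, uniformly on $X$,
\[
u+(n+1)\log(1+cx)=O(e^{-\delta r}).
\]
\end{theorem}

We prove this in Section \ref{ss:proofcone} by showing that the function
\[
w=e^{-\Phi/(n+1)}-\sigma,
\]
which equals $c$ for the model $\omega_{e^{-c}h}$, converges exponentially to a constant.

\subsection{Preliminary estimates}

The first part of the next lemma is a version of the Schwarz lemma for volume forms; compare \cite[Thm 1.3]{DFS}.

\begin{lemma}\label{lem:growth}
In setting {\rm(I)}, a complete K\"ahler metric with ${\rm Ric}(\omega)=-\omega$ is admissible. In both settings, an admissible metric satisfies $|\Phi|=o(\sigma)$.
\end{lemma}

\begin{proof}
Since $\omega=\omega_0+\ddbar u$, we have $\Delta_\omega u=n-{\rm tr}_\omega\omega_0\leq n-\frac n2e^{-u/n}$ for large $\sigma$. So $F=e^{-u/n}$ satisfies $\Delta_\omega F\geq\frac12F^2-F$. If $\omega$ is complete and $\sigma(q)$ is large, then the closed unit $\omega$-ball about $q$ is compact and misses $\partial X$. The Cheng-Yau maximum principle \cite{CY}, applied to $(1-{\rm dist}(q,\cdot)^2)^2F$ on this ball, gives $F(q)\leq C(n)$. Hence $u$ is bounded below.

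For the second statement, only an upper bound is needed. Given $\epsilon>0$, take $s$ large, $s'>s$ and $0<\epsilon'<\epsilon/4$. Put $g(\sigma)=\epsilon\sigma+\epsilon'/(s'-\sigma)$. The function $\Phi+\epsilon'\tau-g(\sigma)$ attains its maximum over $\{s\leq\sigma<s'\}$ at a point over $D\setminus Z$. If this point is interior, then on the nonzero space $\ker\partial\sigma$ we obtain
\[
0<\omega\leq\vartheta-\epsilon'\ddbar\tau+g'\,\ddbar\sigma<0,
\]
because $g'\geq\epsilon$ and $\ddbar\sigma=-\omega_D+O(e^{-\sigma/2})$. So the maximum lies on $\{\sigma=s\}$. Letting $\epsilon'\to0$ and $s'\to\infty$ gives $\Phi\leq\epsilon\sigma+C_\epsilon$.
\end{proof}

From now on $\omega$ is admissible.

\begin{lemma}\label{lem:comp}
For all large $s$, we have on $\{\sigma\geq s\}$ that
\[
c_-:=\inf_{\sigma=s}w-e^{-s/4}\leq w\leq\sup_{\sigma=s}w+e^{-s/4}=:c_+ .
\]
\end{lemma}

\begin{proof}
Let $\rho_\pm=\sigma+c_\pm\mp e^{-\sigma/4}$ and $\Phi_\pm=\Phi_{\rho_\pm}$. Then $\Phi_+\leq\Phi\leq\Phi_-$ on $\{\sigma=s\}$. It suffices to extend these inequalities to $\{\sigma\geq s\}$.

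By Lemma \ref{lem:growth}, $|\log\rho_\pm(s)|=o(s)$. Hence $e^{-\sigma/100}\leq\rho_\pm\leq e^{\sigma/100}$ on $\{\sigma\geq s\}$ if $s$ is large. By Lemma \ref{lem:J}, the forms $\omega_\pm=\vartheta+\ddbar\Phi_\pm$ then agree with the positive forms in \eqref{eq:radial} up to a relative error $O(e^{-\sigma/3})$. The factor $\rho'^{\,n-1}(\rho'^2-\rho\rho'')$ is at least $1+\frac14e^{-\sigma/4}$ for $\rho_+$ and at most $1-\frac14e^{-\sigma/4}$ for $\rho_-$. Thus
\[
\omega_\pm>0,\qquad\omega_+^n\geq e^{\Phi_+}\mu,\qquad\omega_-^n\leq e^{\Phi_-}\mu .
\]

The function $\Psi=\tau-\sigma-\log\sigma$ is negative and psh for large $\sigma$. For $\epsilon>0$, the function $\Phi-\Phi_-+\epsilon\Psi$ tends to $-\infty$ along $\pi^{-1}(Z)$, and also as $\sigma\to\infty$ by Lemma \ref{lem:growth}. If it is positive somewhere, then it has a positive interior maximum. At that point $\omega\leq\omega_-$, so $\Phi\leq\Phi_-$ by \eqref{eq:Phi}, which is a contradiction. Letting $\epsilon\to0$ gives $\Phi\leq\Phi_-$. The same argument applied to $\Phi_+-\Phi+\epsilon\Psi$ gives $\Phi_+\leq\Phi$.
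\end{proof}

In particular, we may fix $K\geq1$ such that $|w|\leq K$. In the next two lemmas, $v$ is defined by \eqref{eq:rescale}, and
\begin{equation}\label{eq:range}
|c|\leq K,\qquad E(t)\leq M\leq5K .
\end{equation}
All constants, and all lower bounds on $t$, are independent of $c$ and $M$.

\begin{lemma}\label{lem:energy}
There is a constant $C$ such that the following holds for all $\ell\geq2$ and all $t\geq t_0(\ell)$. If $|v|\leq M$ on $A_{\ell+2}(t)$, then
\begin{equation}\label{eq:energy}
\int_{A_\ell(t)}|dv|_\gamma^2\,d\nu\leq CM^2 .
\end{equation}
In setting {\rm(II)}, if $c=0$, then also
\begin{equation}\label{eq:L1}
\int_{A_1(t)}|L_hu|\,d\nu\leq CM^2 .
\end{equation}
\end{lemma}

\begin{proof}
All cutoff functions $\chi$ in this proof depend only on $r$, take values in $[0,1]$, and have two derivatives bounded in terms of $n$. By \eqref{eq:cyl}, they satisfy $-C\ho\leq\ddbar\chi\leq C\ho$.

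For $0\leq j\leq n$ let $I_j=\{\ell-1+\frac jn\leq|r-t|\leq\ell+2-\frac jn\}$. For $j<n$, take $\chi$ supported in $I_j$ and equal to $1$ on $I_{j+1}$. By \eqref{eq:ibp},
\[
\int_{I_{j+1}}\ho_v^{j+1}\wedge\ho^{n-j-1}\leq\int(\chi\ho+v\,\ddbar\chi)\wedge\ho_v^j\wedge\ho^{n-j-1}\leq C\int_{I_j}\ho_v^j\wedge\ho^{n-j}.
\]
Since $\nu(I_0)=6$, induction and \eqref{eq:cyl} give $\int_{I_n}\ho_v^j\wedge\ho^{n-j}\leq C/t$ for all $j$, with $C$ independent of $\ell$.

Put $T=\sum_{j=0}^{n-1}\ho_v^j\wedge\ho^{n-1-j}$. By \eqref{eq:MA} and \eqref{eq:cyl},
\[
v\,\ddbar v\wedge T=v(e^{v/\Lambda+f_c}-1)\ho^n\geq-2M|f_c|\ho^n\geq-2M^2E(t)\ho^n .
\]
Now take $\chi$ supported in $A_{\ell+1}(t)$ and equal to $1$ on $A_\ell(t)$, so that $\ddbar\chi$ is supported in $I_n$. Applying \eqref{eq:ibp} to $\chi$ and $v^2/2$, we obtain
\begin{equation}\label{eq:nonlinear}
\int\chi\,i\partial v\wedge\dbar v\wedge T=\int\frac{v^2}2\ddbar\chi\wedge T-\int\chi v\,\ddbar v\wedge T\leq\frac{CM^2}{t}
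\end{equation}
as soon as $\ell E(t)\leq1$. Since $T\geq\ho^{n-1}$, this proves \eqref{eq:energy}.

In setting (II) with $c=0$, we have $f_0=0$ and $L_hu=\Delta_{\ho}v-\log(\ho_v^n/\ho^n)$. This is nonnegative because $\log(1+a)\leq a$. Put $T'=\sum_{j=0}^{n-2}(n-1-j)\ho_v^j\wedge\ho^{n-2-j}$. Then $\ho_v^n-\ho^n-n\,\ddbar v\wedge\ho^{n-1}=(\ddbar v)^2\wedge T'$, so
\[
0\leq(L_hu)\ho^n=(e^u-1-u)\ho^n-(\ddbar v)^2\wedge T'.
\]
Integrate this against a cutoff $\chi$ supported in $A_2(t)$ and equal to $1$ on $A_1(t)$. The first term on the right contributes at most $CM^2/t$. For the second term, \eqref{eq:ibp} gives $\int\ddbar(v^2)\wedge\ddbar\chi\wedge T'=0$, and therefore
\[
-\int\chi(\ddbar v)^2\wedge T'=-\int v\,\ddbar v\wedge\ddbar\chi\wedge T'=\int i\partial v\wedge\dbar v\wedge\ddbar\chi\wedge T'.
\]
Since $\ho\wedge T'\leq nT$, this is at most $CM^2/t$ by \eqref{eq:nonlinear}. This proves \eqref{eq:L1}.
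\end{proof}

The next lemma is our substitute for the $C^2$ estimate. Note that $M$ need not be small, and that the supremum is taken over an entire level set. Fix $R=\sqrt{110K}$.

\begin{lemma}\label{lem:abp}
For every $\epsilon>0$ there is a $C_\epsilon$ such that the following holds for $t\geq t_0(\epsilon)$. If $|v|\leq M$ on $A_{R+1}(t)$, then
\[
\sup_{r=t}|v|\leq\epsilon M+C_\epsilon\|v\|_{L^2(A_{R+1}(t))}.
\]
\end{lemma}

\begin{proof}
Suppose that $\pm v(q_0)>\epsilon M$ at some point $q_0$ with $r(q_0)=t$. It suffices to show that then $\|v\|_{L^2(A_{R+1}(t))}\geq M/C_\epsilon$. By continuity we may assume that $\pi(q_0)\notin Z$. Put $a=\min\{\epsilon/4,R^{-2}\}$, choose $a'\in(0,a]$ with $a'|\tau(q_0)|\leq\epsilon/4$, and define
\[
G=\pm v+Mb,\qquad b=-2R^{-2}(r-t)^2+a\psi+a'\tau\leq0 .
\]
By \eqref{eq:cyl} and Lemma \ref{lem:aux}, $\ddbar b\geq-10R^{-2}\ho$ on $A_{R+1}(t)$ for large $t$.\medskip

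\noindent\emph{Claim}: At any point of $A_{R+1}(t)$ where $\ddbar G\leq MR^{-2}\ho$, we have $|\ddbar v|_{\ho}\leq CM$.\medskip

\noindent\emph{Proof}: Let $\delta=11MR^{-2}\leq\frac12$, and let $e_j>-1$ be the eigenvalues of $\ddbar v$ with respect to $\ho$. By assumption, either all $e_j\leq\delta$ or all $e_j\geq-\delta$. By \eqref{eq:MA}, \eqref{eq:cyl} and \eqref{eq:range}, $|\sum\log(1+e_j)|\leq\delta$ for large $t$. In the first case this gives $1+e_j\geq e^{-\delta}(1+\delta)^{1-n}$. In the second case it gives $1+e_j\leq e^\delta(1-\delta)^{1-n}$. In both cases $|e_j|\leq C(n)\delta$.\hfill$\Box_{\rm Claim}$\medskip

We have $G(q_0)>\epsilon M/2$. On the other hand, $G<0$ on $A_{R+1}(t)\setminus A_R(t)$, and $G\to-\infty$ along $\pi^{-1}(Z)$. So $G$ attains its maximum over $A_{R+1}(t)$ at a point $q\in A_R(t)$ over $D\setminus Z$. The Claim gives $\ddbar b\leq C\ho$ at $q$, and hence $\Box\psi(\pi(q))\leq C/a$. Thus $\pi(q)$ lies in a compact subset of $D\setminus Z$ that depends only on $\epsilon$. In the rest of the proof, constants may depend on $\epsilon$.

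Work in a chart centered at $q$, with $\varrho$ so small that the chart lies over $D\setminus Z$. Choose a constant $\eta>0$ with $\eta\,\ddbar|z|^2\leq R^{-2}\ho$ and $\eta\varrho^2\leq\epsilon/4$. Put
\[
G'=G-\eta M|z|^2,\qquad\Gamma=\{|z|<\varrho:\ G\geq\epsilon M/4,\ D^2G'\leq0\}.
\]
If $\xi\in\R^{2n}$ and $|\xi|<\eta M\varrho$, then $G'-\xi\cdot z$ is smaller on $\{|z|=\varrho\}$ than at $0$. So it has an interior maximum, and there $G\geq G(q)-\eta M\varrho^2\geq\epsilon M/4$. Therefore $\nabla G'(\Gamma)$ contains the ball of radius $\eta M\varrho$.

The Claim applies at all points of $\Gamma$, so $\ddbar G'\geq-CM\ho$ there. Thus the real Hessian $D^2G'$ is nonpositive on $\Gamma$ with trace at least $-CM$, and so $|\det D^2G'|\leq(CM)^{2n}$. By the area formula, $\Gamma$ has Lebesgue measure at least $1/C$. Since $|v|\geq G\geq\epsilon M/4$ on $\Gamma$, the desired lower bound follows from \eqref{eq:chart}.
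\end{proof}

\subsection{Proof of Theorem \ref{thm:cone}}\label{ss:proofcone}

Let $\osc(t)$ be the oscillation of $w$ on $\{r\geq t\}$. We will fix a large $\ell\geq R+1$ and then take $t$ large in terms of $\ell$. For $|c|\leq K$, we have on $A_{\ell+2}(t)$ that
\begin{equation}\label{eq:vw}
v=-\frac{t^2}4\log\frac{\sigma+w}{\sigma+c}=(1+o(1))(c-w).
\end{equation}
Let $c$ be any value of $w$ on $A_{\ell+2}(t)$, and put $M=2\osc(t-\ell-2)+e^{-t}$. Then \eqref{eq:range} holds, and $|v|\leq M$ on $A_{\ell+2}(t)$.

By Lemma \ref{lem:energy}, some annulus $A'=A_{R+1}(t')\subset A_\ell(t)$ satisfies $\int_{A'}|dv|^2_\gamma\,d\nu\leq CM^2/\ell$. Use \eqref{eq:poincare} with $N=1$, together with the Poincar\'e inequality on an interval for the function $\int v\,dm$. It follows that $v$ is within $CM/\sqrt\ell$ of a constant in $L^2(A')$. By \eqref{eq:vw}, the same is true of $w$. So if $c'$ is the mean of $w$ over $A'$, then the function $v'$ associated with $(c',t')$ by \eqref{eq:rescale} satisfies
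\[
\sup_{A'}|v'|\leq M,\qquad\|v'\|_{L^2(A')}\leq CM/\sqrt\ell,
\]
with $C$ independent of $\ell$.

Apply Lemma \ref{lem:abp} with $\epsilon=1/32$, and fix $\ell$ so large that $C_\epsilon C/\sqrt\ell\leq1/32$. Then $|v'|\leq M/16$ on $\{r=t'\}$, and hence $|w-c'|\leq M/8$ there. Lemma \ref{lem:comp} now gives
\[
\osc(t+\ell)\leq\osc(t')\leq\frac M4+2e^{-t'^2/16}\leq\frac12\osc(t-\ell-2)+e^{-t}
\]
for all large $t$. By iteration, $\osc(t)$ decays exponentially. So $w$ converges exponentially to a constant $c$, and Theorem \ref{thm:cone} follows from \eqref{eq:vw}.\qed

\section{Improvement of the remainder}\label{sec:rem}

Replacing $h$ by $e^{-c}h$ leaves $\mu$ and $\Phi$ unchanged and replaces $u$ by $u+(n+1)\log(1+cx)$. It multiplies $H_\lambda$ by a factor which tends to $1$ to all orders in the charts. In view of \eqref{eq:convert}, we obtain the following.

\begin{reduction}
It suffices to prove the Main Theorem and Theorem \ref{thm:higher} for $c=0$. In this case $u=O(e^{-\delta r})$ by Theorem \ref{thm:cone}.
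\end{reduction}

\subsection{Reduction to finitely many modes}

By \eqref{eq:P}, the relevant ODEs are
\begin{equation}\label{eq:ode}
y''-(\lambda+\kappa r^{-2})y=q .
\end{equation}
For $\lambda>0$, the homogeneous solutions are $\sqrt r$ times the modified Bessel functions $I_{n+2}(\sqrt\lambda r)$ and $K_{n+2}(\sqrt\lambda r)$. They are asymptotic to positive multiples of $e^{\pm\sqrt\lambda r}$. Let $k_\lambda$ be the homogeneous solution with $e^{\sqrt\lambda r}k_\lambda\to1$. For $\lambda=0$, the homogeneous solutions are $r^{\frac12\pm(n+2)}$, and we put $k_0=0$.

\begin{lemma}\label{lem:ode}
Let $\lambda\geq0$ and $\beta>0$ with $\beta^2\neq\lambda$. Suppose that $\int_t^{t+1}|q|\leq e^{-\beta t}$ for all $t\geq r_0\geq1$. Then \eqref{eq:ode} has a solution on $[r_0,\infty)$, depending linearly on $q$, such that $|y|\leq Ce^{-\beta r}$. Every exponentially decaying solution differs from it by a multiple of $k_\lambda$.
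\end{lemma}

\begin{proof}
Let $y_\pm$ be the growing and decaying solutions above, scaled so that $y_+'y_--y_+y_-'=1$. Put
\[
y(r)=-y_+(r)\int_r^\infty y_-q-y_-(r)\int_{r_*}^ry_+q,
\]
where $r_*=r_0$ if $\lambda>\beta^2$ and $r_*=\infty$ otherwise. For $\lambda>0$, the bound follows from the asymptotics of $y_\pm$. For $\lambda=0$, it follows from $|y_-(r)y_+(s)-y_+(r)y_-(s)|\leq C(1+s-r)^{n+3}$ for $s\geq r\geq1$. The last assertion is clear from the list of homogeneous solutions.
\end{proof}

\begin{proposition}\label{prop:decay}
Let $y$ be a smooth function on $X$, and put $S(t)=\sup_{A_{R+3}(t)}|y|+E(t)$. Assume that there are $\delta,C>0$ such that, for large $t$,
\begin{itemize}
\item[(i)] $S(t)\leq Ce^{-\delta t}$,
\item[(ii)] $\int_{A_{R+1}(t)}|dy|^2_\gamma\,d\nu\leq CS(t)^2$,
\item[(iii)] $\int_{A_1(t)}|\cP y|\,d\nu\leq Ce^{-\delta t}S(t)$.
\end{itemize}
Assume also that for every $\epsilon>0$ there is a $C_\epsilon$ such that, for large $t$,
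\begin{itemize}
\item[(iv)] $\sup_{r=t}|y|\leq\epsilon S(t)+C_\epsilon\|y\|_{L^2(A_{R+1}(t))}$.
\end{itemize}
Then either $y=O(e^{-\beta r})$ for all $\beta$, or there are an eigenvalue $\lambda>0$ and $0\neq\phi\in\mathcal E_\lambda$ such that
\[
y=O(e^{-\sqrt\lambda r}),\qquad\|e^{\sqrt\lambda r}y-\phi\|_{L^2(A_1(t))}\to0\ \text{ as }t\to\infty .
\]
\end{proposition}

\begin{proof}
The continuous function $y_j(r)=\int y\phi_j\,dm$ solves \eqref{eq:ode} weakly, with $\lambda=\lambda_j$ and $q=\int(\cP y)\phi_j\,dm$. Indeed, test \eqref{eq:P} against $\chi_k\phi_j$ times a compactly supported function of $r$. The error term $y(\phi_j\Box\chi_k+2{\rm Re}\langle\partial\phi_j,\partial\chi_k\rangle)$ tends to zero in $L^1$ by \eqref{eq:cutoff}, because $y$ and $\phi_j$ are bounded and $\phi_j\in W$.

Let $\beta_*\geq\delta$ be the supremum of all $\beta$ such that $S=O(e^{-\beta t})$, and suppose that $\beta_*$ is finite. Choose $\beta\in(\beta_*,\beta_*+\delta)$ such that no $\sqrt{\lambda_j}$ lies in $(\beta_*,\beta]$. By (iii) and Lemma \ref{lem:ode},
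\begin{equation}\label{eq:modes}
y_j=a_jk_{\lambda_j}+O_j(e^{-\beta r}).
\end{equation}
If $\lambda_j<\beta_*^2$, the first term vanishes by the definition of $\beta_*$. If $\lambda_j>\beta_*^2$, it can be absorbed into the error. So we may assume that $a_j=0$ unless $\lambda_j=\beta_*^2$. Put $\phi=\sum a_j\phi_j$. Let $\beta'=\beta_*$ if $\phi\neq0$, and let $\beta'=\beta$ otherwise. Then $y_j=O_j(e^{-\beta'r})$ for all $j$.

Fix $\epsilon>0$ with $4\epsilon e^{\beta(R+3)}\leq1$. By \eqref{eq:poincare} and (ii),
\begin{equation}\label{eq:tail}
\Big\|y-\sum_{j<N}y_j\phi_j\Big\|_{L^2(A_{R+1}(t))}\leq C(\lambda_N^{-1/2}+t^{-1})S(t).
\end{equation}
Fix $N$ so large that the right-hand side is at most $\epsilon S(t)/C_\epsilon$ for large $t$. Then (iv) gives $\sup_{r=t}|y|\leq2\epsilon S(t)+Ce^{-\beta't}$. Hence $\bar S(t)=e^{\beta't}\sup_{r\geq t}|y|$ satisfies
\[
\bar S(t)\leq\tfrac12\bar S(t-R-3)+C
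\]
for large $t$, and so $\bar S$ is bounded. By the definition of $\beta_*$, this forces $\beta'=\beta_*$. Thus $\phi\neq0$ and $y=O(e^{-\beta_*r})$. Finally, \eqref{eq:modes} and \eqref{eq:tail} give $\limsup_{t\to\infty}\|e^{\beta_*r}y-\phi\|_{L^2(A_1(t))}\leq C\lambda_N^{-1/2}$ for all large $N$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of {\rm(a)} and {\rm(b)} in the Main Theorem]
We check the hypotheses of Proposition \ref{prop:decay} for $y=\sigma^{-p}u$. Theorem \ref{thm:cone} gives (i). Put $\Lambda'=\Lambda\sup_{A_{R+3}(t)}\sigma^p$ and $M=\Lambda'S(t)$. Then $M$ decays exponentially and satisfies \eqref{eq:range} for large $t$. On $A_{R+3}(t)$ we have
\[
|v|\leq M,\qquad v=(1+o(1))\Lambda'y,\qquad\Lambda'|dy|_\gamma\leq C(|dv|_\gamma+|v|),\qquad\Lambda'|\cP y|\leq C|L_hu|.
\]
So (ii) follows from \eqref{eq:energy} with $\ell=R+1$, and (iv) follows from Lemma \ref{lem:abp}.

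Property (iii) follows from \eqref{eq:L1}, which we have proved in setting (II). In setting (I), Lemma \ref{lem:savin} applies with $D'=D$ and bounds two derivatives of $v$ by $CM$ on $A_1(t)$. Taylor expansion of \eqref{eq:MA} and Lemma \ref{lem:J} then give $|L_hu|\leq C(M^2+E(t)^2)$ there. So \eqref{eq:L1} holds in this setting too.

Proposition \ref{prop:decay} now proves (a). It also shows that $\|e^{\sqrt{\lambda_1}r}y-\phi\|_{L^2(A_1(t))}\to0$ for some $\phi\in\mathcal E_{\lambda_1}$, possibly zero. By (a) and Lemma \ref{lem:savin}, the function $e^{\sqrt{\lambda_1}r}y-\phi$ is bounded to all orders in the charts over any compact subset of $D^\circ$. By \eqref{eq:chart} and interpolation, it tends to zero to all orders. Multiplying by $H_{\lambda_1}$ and using \eqref{eq:convert}, we obtain (b).
\end{proof}

In setting (I), it follows that an admissible metric is uniformly equivalent to $\omega_h$, and hence complete. The converse was proved in Lemma \ref{lem:growth}.

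\subsection{Solutions with a given leading term}

For the rest of the proof we work in setting (I). Let $C^{k,1/2}_\beta$ be the space of functions whose $C^{k,1/2}$ norm in the chart centered at $q$ is $O(e^{-\beta r(q)})$, with the obvious norm. For $u=\sigma^py$, define $\cQ$ by
\[
(n+1)\sigma^{-1-p}\Big(\log\frac{(\omega_0+\ddbar u)^n}{\omega_h^n}-u\Big)=\cP y+\cQ(y).
\]
Recall that $\omega_0=-{\rm Ric}_J(\omega_h^n)$. So if $y\in C^{2,1/2}_\delta$ for some $\delta>0$ and if $\cP y+\cQ(y)=0$, then $\omega_0+\ddbar u$ is an admissible K\"ahler-Einstein metric near $D$ with volume form $e^u\omega_h^n$. It is smooth by elliptic regularity. In a chart centered on $\{r=t\}$, Lemma \ref{lem:J} and Taylor's theorem give $\|\cQ(0)\|_{C^{0,1/2}}\leq E(t)$ and
\begin{equation}\label{eq:Q}
\|\cQ(y)-\cQ(y')\|_{C^{0,1/2}}\leq t^C\big(\|y\|+\|y'\|+E(t)\big)\|y-y'\|
\end{equation}
for large $t$, provided that $\|y\|+\|y'\|\leq t^{-C}$. Here $\|\cdot\|$ is the $C^{2,1/2}$ norm in the chart.

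\begin{lemma}\label{lem:exist}
Let $\delta>0$ and $0<\beta<\beta'$. Suppose that $\tilde y\in C^{2,1/2}_\delta$ and $\cP\tilde y+\cQ(\tilde y)\in C^{0,1/2}_{\beta'}$. Then the equation $\cP y+\cQ(y)=0$ has a solution near $D$ with $y-\tilde y\in C^{2,1/2}_\beta$.
\end{lemma}

\begin{proof}
After increasing $\beta$ slightly, we may assume that $\beta^2$ is not an eigenvalue. By \eqref{eq:poincare}, we can choose $N$ and $r_0$ such that $-\Box_r\geq(\beta+2)^2$ on the orthogonal complement of $\phi_0,\ldots,\phi_{N-1}$ for all $r\geq r_0$.

We first solve $\cP y=q$ on $\{r\geq r_0\}$ for $q$ in the unit ball of $C^{0,1/2}_\beta$. Lemma \ref{lem:ode} handles the first $N$ modes. For the remaining part $q^\perp$, the Lax-Milgram theorem gives a solution $y^\perp\in W_0^{1,2}(\{r>r_0\},\gamma,\nu)$ which is orthogonal to these modes. Put $e_t=e^{-(\beta+1)|r-t|}$. Testing the equation against $e_t^2y^\perp$ yields
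\[
\big((\beta+2)^2-(\beta+1)^2\big)\|e_ty^\perp\|_{L^2}\leq\|e_tq^\perp\|_{L^2}\leq Ce^{-\beta t}.
\]
So the full solution $y=\mathcal Gq$ satisfies $\|y\|_{L^2(A_2(t))}\leq Ce^{-\beta t}$. By \eqref{eq:chart} and interior estimates, $\mathcal G$ is a bounded linear map into $C^{2,1/2}_\beta(\{r\geq r_0+2\})$.

Let $\chi$ be a smooth function which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. On the unit ball of $C^{2,1/2}_\beta(\{r\geq r_0+2\})$, consider the map
\[
g\mapsto-\mathcal G\big[\chi(r-r_1)\big(\cP\tilde y+\cQ(\tilde y+g)\big)\big].
\]
As $r_1\to\infty$, its value at $0$ tends to zero because $\beta<\beta'$, and its Lipschitz constant tends to zero by \eqref{eq:Q}. So it has a fixed point $g$ for large $r_1$. Then $y=\tilde y+g$ solves the equation on $\{r\geq r_1+1\}$.
\end{proof}

For $\phi\in\mathcal E_\lambda$ we have $\cP(k_\lambda\phi)=0$. By \eqref{eq:Q}, Lemma \ref{lem:exist} therefore applies to $\tilde y=k_{\lambda_1}\phi$ for every $\phi\in\mathcal E_{\lambda_1}$, with $\sqrt{\lambda_1}<\beta<\beta'<2\sqrt{\lambda_1}$. The resulting metric realizes the pair $(0,\phi)$. This completes the proof of the Main Theorem.

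\begin{proof}[Proof of Theorem \ref{thm:higher}]
Let $y,y'$ correspond to $\omega,\omega'$, so that $g:=\log(\omega'^n/\omega^n)=\sigma^p(y'-y)$. By the Main Theorem, $y$ and $y'$ decay exponentially to all orders. The function $g$ solves the linear equation $\int_0^1\Delta_{(1-s)\omega+s\omega'}\,g\,ds=g$. After division by $\Lambda$, this equation is uniformly elliptic in the charts, with coefficients bounded to all orders. Interior estimates now give (ii) and (iv) of Proposition \ref{prop:decay} for $y'-y$, and (i) is clear. Since $\cP(y'-y)=\cQ(y)-\cQ(y')$, interior estimates and \eqref{eq:Q} also give (iii). The proposition and interpolation prove the first assertion.

Conversely, given $y$, $\lambda$ and $\phi$, put $\tilde y=y+k_\lambda\phi$. By \eqref{eq:Q}, $\cP\tilde y+\cQ(\tilde y)=\cQ(\tilde y)-\cQ(y)$ lies in $C^{0,1/2}_{\beta'}$ for some $\beta'>\sqrt\lambda$. Apply Lemma \ref{lem:exist} with $\beta\in(\sqrt\lambda,\beta')$.
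\end{proof}

We end by recording what has not been proved. For singular $D$, we have no derivative estimates up to $D\setminus D^\circ$, and we have not shown that the rate in (a) is attained. We have not treated a singular $D$ in an ambient space other than $L$. For general isolated log canonical singularities, the conjectural picture of \cite{DFS} involves other models, and our argument would first require a family of approximate solutions to play the role of the metrics $\omega_c$.

\begin{thebibliography}{99}

\bibitem{BT} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982).

\bibitem{BG} R.~Berman and H.~Guenancia, \emph{K\"ahler-Einstein metrics on stable varieties and log canonical pairs}, Geom. Funct. Anal. 24 (2014).

\bibitem{BiG} O.~Biquard and H.~Guenancia, \emph{Degenerating K\"ahler-Einstein cones, locally symmetric cusps, and the Tian-Yau metric}, Invent. Math. 230 (2022).

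\bibitem{Bl} Z.~B\l ocki, \emph{On uniform estimate in Calabi-Yau theorem}, Sci. China Ser. A 48 (2005).

\bibitem{CY} S.-Y.~Cheng and S.-T.~Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975).

\bibitem{CS} S.-K.~Chiu and G.~Sz\'ekelyhidi, \emph{Higher regularity for singular K\"ahler-Einstein metrics}, arXiv:2202.11083.

\bibitem{DFS} V.~Datar, X.~Fu and J.~Song, \emph{K\"ahler-Einstein metrics near an isolated log-canonical singularity}, arXiv:2106.05486.

\bibitem{dBS} M.~de Borbon and C.~Spotti, \emph{Local models for conical K\"ahler-Einstein metrics}, arXiv:1804.06815.

\bibitem{DGG} E.~Di Nezza, V.~Guedj and H.~Guenancia, \emph{Families of singular K\"ahler-Einstein metrics}, J. Eur. Math. Soc. 25 (2023).

\bibitem{EGZ} P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Singular K\"ahler-Einstein metrics}, J. Amer. Math. Soc. 22 (2009).

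\bibitem{FF} H.~Fang and X.~Fu, \emph{On the construction of a complete K\"ahler-Einstein metric with negative scalar curvature near an isolated log-canonical singularity}, arXiv:1810.05194.

\bibitem{FHJ} X.~Fu, H.-J.~Hein and X.~Jiang, \emph{Asymptotics of K\"ahler-Einstein metrics on complex hyperbolic cusps}, arXiv:2108.13390.

\bibitem{FS} X.~Fu and J.~Song, \emph{Twisted K\"ahler-Einstein metrics and orbifold fundamental groups for log canonical pairs}, arXiv:2612.04996.

\bibitem{GZ} V.~Guedj and A.~Zeriahi, \emph{Degenerate complex Monge-Amp\`ere equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem{GPSS} B.~Guo, D.~H.~Phong, J.~Song and J.~Sturm, \emph{Sobolev inequalities on K\"ahler spaces}, preprint, 2023.

\bibitem{GPT} B.~Guo, D.~H.~Phong and F.~Tong, \emph{On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. 198 (2023).

\bibitem{Kik} S.~Kikuta, \emph{Volume growth of K\"ahler-Einstein metric over quasi-projective manifolds with boundary of maximal or minimal Kodaira dimension}, J. Math. Soc. Japan.

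\bibitem{LLV} M.~Li, H.~Liu and J.~Viaclovsky, \emph{Cusp formation and Tian-Yau bubbles for Cheng-Yau metrics}, arXiv:2612.16761.

\bibitem{Li} Y.~Li, \emph{Survey on the metric SYZ conjecture and non-archimedean geometry}, arXiv:2204.11363.

\bibitem{Savin} O.~Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).

\bibitem{Tang} R.~Tang, \emph{$L^\infty$-estimates of K\"ahler-Einstein potentials on stable varieties}, arXiv:2606.24481.

\bibitem{Ts} H.~Tsuji, \emph{Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. 281 (1988).

\bibitem{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

\end{thebibliography}

\end{document}
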